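# The five gradients inequality on RCD spaces: sharp form and converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the five gradients inequality of optimal transport on every RCD(K,N) space, 1 < N ≤ ∞, with the optimal curvature–dimension term. For boundedly supported measures the cost may be any nondecreasing C¹ function of the distance. Under the two standard structural assumptions, the inequality characterizes RCD(K,∞) spaces. This proves a conjecture of Di Marino, Murro and Radici. It also disproves their conjecture that the inequality characterizes bounded geometry.

## 1. Introduction

### Known results

Let $\phi,\psi$ be Kantorovich potentials and $\gamma$ an optimal plan between densities $\rho,\sigma\in W^{1,1}$, for the cost $c=h(d)$. For a nondecreasing $g:[0,\infty)\to[0,\infty)$ with $g(0)=0$, put $\mathbf g(\xi)=g(|\xi|)\xi/|\xi|$ and $\mathbf g(0)=0$. The five gradients inequality is a lower bound for $\int \mathbf g(\nabla\phi)\cdot\nabla\rho+\mathbf g(\nabla\psi)\cdot\nabla\sigma$.

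In Euclidean space this quantity is nonnegative. That was proved by De Philippis, Mészáros, Santambrogio and Velichkov [DMSV] for the quadratic cost, and by Caillet [C] for strictly convex costs.

To our knowledge, the best result in curved spaces is that of Di Marino, Murro and Radici [DMR], whose function $\ell'$ is our $g$. On a smooth compact manifold with $\mathrm{Ric}\ge K$, for $h$ strictly convex with $h'(0)=0$, they obtain the lower bound $K\int g(h'(d))\,d\;\mathrm d\gamma$. They also treat invariant Lipschitz costs on Lie groups. They expect that a finer curvature term exists, and they make two conjectures:

1. A complete manifold satisfies the inequality if and only if it has bounded geometry.
2. An infinitesimally Hilbertian space satisfies it if and only if it is RCD(K,∞).

### New results

Throughout, $(X,d)$ is complete and separable, and $m$ has full support and is finite on bounded sets. Write $u\oplus v(x,y)=u(x)+v(y)$. A pair of Borel functions $u,v:X\to[-\infty,\infty)$ is *admissible* if $u\oplus v\le c$. A point $(x,y)$ where equality holds is a *contact point*. An *optimal triple* $(\phi,\psi,\gamma)$ for $\mu,\nu$ is an admissible pair together with a coupling of $\mu,\nu$ concentrated on its contact points.

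Set $\omega_{K,\infty}(s)=Ks$. For $1<N<\infty$ set
$$
\omega_{K,N}(s)=\begin{cases}2\sqrt{K(N-1)}\,\tan\!\Big(\frac s2\sqrt{\frac K{N-1}}\Big),&K\ge0,\\[1mm]
-2\sqrt{|K|(N-1)}\,\tanh\!\Big(\frac s2\sqrt{\frac{|K|}{N-1}}\Big),&K<0.\end{cases}
$$
For $K>0$ the value at the maximal diameter $\pi\sqrt{(N-1)/K}$ is $+\infty$, and $0\cdot\infty=0$.

**Theorem A.** *Let $(X,d,m)$ be RCD(K,N), with $K\in\mathbb R$ and $1<N\le\infty$. Let $h\in C^1([0,\infty))$ be nondecreasing, and let $g$ be as above. Let $(\phi,\psi,\gamma)$ be any optimal triple for probability measures $\mu=\rho m$ and $\nu=\sigma m$ with $\rho,\sigma\in W^{1,1}$. Then*
$$
\int\mathbf g(\nabla\phi)\cdot\nabla\rho\,\mathrm dm+\int\mathbf g(\nabla\psi)\cdot\nabla\sigma\,\mathrm dm\ \ge\ \int g(h'(d))\,\omega_{K,N}(d)\,\mathrm d\gamma \tag{1}
$$
*in each of the following cases.*

*(a) $\mu$ and $\nu$ have bounded support.*

*(b) $h$ is strictly convex, $h'(0)=0$, $\mu$ and $\nu$ have finite first moments, $\int c\,\mathrm d\gamma<\infty$, and the three integrals converge absolutely.*

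*No finite value of $\omega_{K,N}$ at a positive distance can be increased.*

For $K\neq0$, $N<\infty$ and $s>0$ we have $\omega_{K,N}(s)>Ks$. So (1) strictly improves [DMR] already on compact manifolds. Case (a) includes the Monge cost and nonconvex costs, for which plans and potentials need not be unique.

**Theorem B.** *Let $(X,d,m)$ be infinitesimally Hilbertian, with the Sobolev-to-Lipschitz property and $m(B_R(o))\le Ce^{CR^2}$. Then $X$ is RCD(K,∞) if and only if*
$$
\int(\nabla\phi\cdot\nabla\rho+\nabla\psi\cdot\nabla\sigma)\,\mathrm dm\ge K\int d^2\,\mathrm d\gamma \tag{2}
$$
*for all optimal triples for $c=d^2/2$ in which $\rho,\sigma,\phi,\psi$ are Lipschitz with bounded support.*

Both structural assumptions hold on every RCD space. The Sobolev-to-Lipschitz property cannot be dropped: on a two-point space all gradients vanish, so (2) holds with $K=0$. The converse implication was anticipated in [DMR]; the main difficulty is the direct one.

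**Corollary.** *A complete connected Riemannian manifold satisfies the five gradients inequality with constant $K$ if and only if $\mathrm{Ric}\ge K$. In particular, the inequality does not imply bounded geometry.*

The dimension enters through the following estimate for the heat kernel measures $p_t(x)$.

**Theorem C.** *On an RCD(K,N) space with $1<N<\infty$, for all $x,y$,*
$$
\limsup_{t\downarrow0}\frac{W_\infty(p_t(x),p_t(y))-d(x,y)}t\le-\omega_{K,N}(d(x,y)). \tag{3}
$$

For $N=\infty$, (3) follows from Savaré's theorem [S]. On manifolds this rate comes from the second variation formula; compare [AC, W]. The dimensional contraction estimates for RCD spaces in [EKS, BGGK] concern $W_2$.

### Method

Following the Lie group argument of [DMR], we apply an odd monotone function to increments of the potentials, but we replace translations by a coupling of heat kernels. Heat flow contraction was used to propagate Laplacian bounds in [MS]. A short-time expansion then gives a pointwise inequality for potentials in $D(\Delta)$ (§4). A regularized dual problem produces such potentials (§5), and §6 removes the boundedness of supports. Theorem C is proved independently in §7. Section 8 contains the converse and sharpness.

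## 2. Background

We use the calculus of [AGS1, G]. We write $\mathrm{Lip}_{bs}$ for the Lipschitz functions with bounded support, $\mathcal E(u,v)=\int\nabla u\cdot\nabla v\,\mathrm dm$, $\mathcal E(u)=\mathcal E(u,u)$, and $P_t=e^{t\Delta}$. Gradients are local. For Lipschitz $w$, $|\nabla w|$ is a.e. at most each of the two one-sided slopes of $w$.

A function $\rho$ is in $W^{1,1}$ if there are $\rho_n\in\mathrm{Lip}_{bs}$ such that $\rho_n\to\rho$ in $L^1$ and $\nabla\rho_n$ converges in $L^1$. On RCD spaces the limit $\nabla\rho$ is well defined and vanishes a.e. on $\{\rho=0\}$ (this is the space $H^{1,1}$ of [G, §3.3]). By the chain rule and cut-offs, a probability density can be approximated in this way by probability densities. We can keep their supports in a fixed bounded set if $\rho$ has bounded support. We can arrange $\int d(o,\cdot)|\rho_n-\rho|\,\mathrm dm\to0$ if $\rho$ has finite first moment.

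An RCD(K,∞) space is a length space, and the following facts hold [AGS2, AGMR, S].

* **(H1)** $P_tw(x)=\int w\,\mathrm dp_t(x)$, for a symmetric kernel of probability measures $p_t(x)\ll m$.
* **(H2)** $|\nabla P_tw|\le e^{-Kt}P_t|\nabla w|$ a.e. for $w\in W^{1,2}$, and $W_\infty(p_t(x),p_t(y))\le e^{-Kt}d(x,y)$.
* **(H3)** $\mathrm{Lip}(P_tw)\le Ct^{-1/2}\|w\|_\infty$ for $t\le1$. For $w\in\mathrm{Lip}_{bs}$, the slope satisfies $(\mathrm{lip}\,P_tw)^2\le e^{-2Kt}P_t|\nabla w|^2$ everywhere.

**Two reductions.** If $K>0$ and $N<\infty$, it suffices by monotone convergence to prove (1) with each $K'\in(0,K)$ in place of $K$. The function $\omega_{K',N}$ is finite on $[0,\operatorname{diam}X]$, and we extend it by a constant. Thus in §§3–6, $X$ is RCD(K,∞), and $\omega$ is a continuous function on $[0,\infty)$ with $|\omega(s)|\le Cs$ for which (3) holds.

Call $g$ *regular* if it is $C^1$, nondecreasing, zero near $0$ and constant near $\infty$. Every bounded $g$ is a pointwise limit of uniformly bounded regular functions. To see this, interpolate linearly on finite sets exhausting the positive rationals and the jump points, cut off near $0$, and mollify. By truncation and dominated convergence, we may therefore assume that $g$ is regular.

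## 3. Potentials

Call $h$ *tame* if it is $C^1$ and nondecreasing, $h(0)>0$, and $h(s)-\log s$ is constant for large $s$. On a bounded interval, every $h$ in Theorem A agrees with a tame function up to an additive constant.

**Lemma 1.** *Let $h$ be tame and $B$ bounded. Suppose $u\oplus v\le c$ on $B\times B$, with equality at some $(x_0,y_0)$. Then there is an admissible pair $\hat u,\hat v\in\mathrm{Lip}_{bs}$ with $\hat u\ge u$ and $\hat v\ge v$ on $B$. In particular, $\hat u(x)=u(x)$ and $\hat v(y)=v(y)$ at contact points in $B\times B$. If $u(x_0)=0$, the sup norms, Lipschitz constants and supports are bounded in terms of $B$ and $h$ only.*

*Proof.* Let $L=\mathrm{Lip}(h)$, and put
$$u_1(x)=\inf_{y\in B}\,(c(x,y)-v(y)),\qquad v_1(y)=\inf_{x\in X}\,(c(x,y)-u_1(x)).$$
These functions are finite, $L$-Lipschitz and admissible, and they dominate $u,v$ on $B$. Choose $M>0$ with $|u_1|,|v_1|\le M$ on $B$. If $u(x_0)=0$, one can take $M=h(\operatorname{diam}B)+L\operatorname{diam}B$.

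Write $d_B=d(\cdot,B)$. Choose $R$ with $h(R)\ge M$, and $\chi\in\mathrm{Lip}_{bs}$ with $0\le\chi\le1$ and $\chi=1$ on $\{d_B\le R+M/L\}$. Set
$$\hat u=\max(u_1-2Ld_B,\,-M\chi),\qquad \hat v=\max(v_1-2Ld_B,\,-M\chi).$$
Since $u_1-2Ld_B\le M-Ld_B$, and likewise for $v_1$, these functions have bounded support. For admissibility only the mixed terms need checking. If $u_1(x)-2Ld_B(x)-M\chi(y)>0$, then $d_B(x)<M/L$ and $\chi(y)<1$. Hence $d(x,y)\ge R$ and $c(x,y)\ge M$, which suffices. ∎

Thus, up to a $\mu$-null set, $X$ is covered by countably many sets on each of which $\phi$ agrees with a Lipschitz function. By locality this defines $\nabla\phi$ a.e. on $\{\rho>0\}$, which is all that (1) requires. For Sobolev or locally Lipschitz $\phi$ it is the usual gradient.

The next lemma extends the metric Brenier theorem of [AGS1] to our costs.

**Lemma 2.** *Let $h$ be $C^1$ and nondecreasing, and let $(u,v)$ be admissible. There is a null set $Z$ such that, at every contact point with $x,y\notin Z$,*
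$$|\nabla u|(x)=|\nabla v|(y)\le h'(d(x,y)),$$
*with equality if $x\ne y$.*

*Proof.* By Lemma 1 and locality, assume that $h$ is tame and $u,v\in\mathrm{Lip}_{bs}$. Write $d=d(x,y)$. The ascending slope of $u$ at $x$ is at most $h'(d)$, which gives the upper bound. For $x=y$, use that $\nabla u=-\nabla v$ a.e. on $\{u+v=h(0)\}$.

By the spectral theorem, $\|P_tu-u\|_2=o(\sqrt t)$. Choose a sequence $t\downarrow0$ along which, off a null set,
$$P_tu-u=o(\sqrt t),\qquad P_t|\nabla u|^2\to|\nabla u|^2,$$
and likewise for $v$. Let $x\neq y$, $\eta>0$ and $s=\eta\sqrt t$. On a curve from $x$ to $y$ of length at most $d+t$, let $z$ be the point at arclength $s$. By (H2),
$$P_tu(z)+P_tv(y)\le h\big(e^{-Kt}(d+t-s)\big)=h(d)-sh'(d)+o(\sqrt t).$$
On the other hand, $P_tu(x)+P_tv(y)=h(d)+o(\sqrt t)$. Using both parts of (H3) along the curve,
$$sh'(d)-o(\sqrt t)\le P_tu(x)-P_tu(z)\le se^{-Kt}\big(P_t|\nabla u|^2(x)+C\eta\big)^{1/2}.$$
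Let $t\to0$ and then $\eta\to0$. This gives $|\nabla u|(x)\ge h'(d)$. The argument for $v$ is symmetric. ∎

## 4. A pointwise inequality for potentials in $D(\Delta)$

Write $\delta w=w(x')-w(x)$ and $\mathbb E_t[F](x)=\int F(x,x')\,p_t(x)(\mathrm dx')$. By (H1),
$$\int\mathbb E_t[\delta w\,\delta\tilde w]\,\mathrm dm=2\int \tilde w\,(w-P_tw)\,\mathrm dm. \tag{4}$$
In particular, $\int\mathbb E_t[(\delta w)^2]\,\mathrm dm$ tends to $0$ as $t\downarrow 0$ for $w\in L^2$, and is at most $2t\mathcal E(w)$ for $w\in W^{1,2}$.

**Lemma 3.** *Let $u\in D(\Delta)$, $r=|\nabla u|$ and $\alpha(s)=g(s)/s$. Then $r\in W^{1,2}$, and*
$$\operatorname{div}\mathbf g(\nabla u)=\alpha(r)\Delta u+\alpha'(r)\nabla r\cdot\nabla u\in L^2,\qquad \int\Delta u\,\operatorname{div}\mathbf g(\nabla u)\,\mathrm dm\ge-C\,\mathcal E(u),$$
*where $C=|K|\sup\alpha$.*

*Proof.* By (H2), $\int r(r-P_tr)\le\mathcal E(u)-e^{Kt}\mathcal E(u,P_tu)=O(t)$. Hence $r\in W^{1,2}$. The formula for the divergence is the Leibniz rule, since $\alpha$, $\alpha'$ and $s\alpha'(s)$ are bounded. By (H2), (4) and the monotonicity of $g$,
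$$-\int P_tu\,\operatorname{div}\mathbf g(\nabla u)=\int\mathbf g(\nabla u)\cdot\nabla P_tu\le e^{-Kt}\int g(r)P_tr\le e^{-Kt}\int g(r)\,r .$$
Equality holds at $t=0$. Differentiating there gives the last claim. ∎

**Lemma 4.** *Let $u\in D(\Delta)$ and $r=|\nabla u|$. Let $f$ be odd with $f'\in C_c^\infty(\mathbb R)$. Let $a_f(s)$ be the mean of $f'$ under the centered Gaussian of variance $2s^2$. As $t\downarrow0$, in measure on sets of finite measure,*
$$\mathbb E_t\big[f'(\delta u/\sqrt t)\big]\to a_f(r),\qquad t^{-1/2}\,\mathbb E_t\big[f(\delta u/\sqrt t)\big]\to a_f(r)\Delta u+a_f'(r)\nabla r\cdot\nabla u .$$

*Proof.* We work in $L^1(E)$, where $m(E)<\infty$ and $r$ is bounded on $E$.

For $\kappa\in\mathbb R$, the function $e^{i\kappa u}-1\in W^{1,2}$ has weak Laplacian $H=e^{i\kappa u}(i\kappa\Delta u-\kappa^2r^2)\in L^1+L^2$. Testing against $P_s\zeta$ with $\zeta\in\mathrm{Lip}_{bs}$ gives $P_te^{i\kappa u}=e^{i\kappa u}+\int_0^tP_sH\,\mathrm ds$. So $\chi_s=\mathbb E_s[e^{i\kappa\delta u}]$ solves
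$$\partial_s\chi_s=-\kappa^2r^2\chi_s+i\kappa R_{s,\kappa},\qquad R_{s,\kappa}=\mathbb E_s\Big[e^{i\kappa\delta u}\big(\Delta u(x')+i\kappa\,\delta(r^2)\big)\Big].$$
Taking $\kappa=k/\sqrt t$, we get
$$\mathbb E_t\big[e^{ik\delta u/\sqrt t}\big]=e^{-k^2r^2}+ik\sqrt t\int_0^1e^{-k^2r^2(1-\theta)}R_{\theta t,\,k/\sqrt t}\,\mathrm d\theta. \tag{5}$$
By Cauchy–Schwarz, $\int\mathbb E_s|\delta(r^2)|\,\mathrm dm\le2\|r\|_2\sqrt{2s\mathcal E(r)}$. Therefore
$$\|R_{\theta t,\,k/\sqrt t}\|_{L^1(E)}\le C(1+|k|). \tag{6}$$

By (5) and (6), for $w\in D(\Delta)$ we have
$$\mathbb E_s\big[e^{i\delta w/\sqrt s}\big]\to e^{-|\nabla w|^2}. \tag{7}$$
Both sides are bounded by $1$, so this holds in $L^1$ of every set of finite measure. By (4) and density, (7) extends to all $w\in W^{1,2}$.

Apply (7) to $w$ and to $w+\varepsilon r$, and use $|e^{ib}-1-ib|\le b^2/2$. The difference quotient in $\varepsilon$ of the left side differs from its derivative at $\varepsilon=0$ by at most $\varepsilon\mathcal E(r)$ in $L^1$, uniformly in $s$. Letting $s\to0$ and then $\varepsilon\to0$ gives
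$$\mathbb E_s\big[e^{i\delta w/\sqrt s}\,\delta r/\sqrt s\big]\to2i\,\nabla w\cdot\nabla r\;e^{-|\nabla w|^2}. \tag{8}$$

Now write $\delta(r^2)=2r\,\delta r+(\delta r)^2$. The last term contributes $O(\sqrt t)$ to $R_{\theta t,k/\sqrt t}$ in $L^1$. Also $\mathbb E_s|\delta(\Delta u)|\to0$ in $L^2$. So (7) and (8), with $s=\theta t$ and $w=k\sqrt\theta\,u$, give
$$R_{\theta t,\,k/\sqrt t}\to e^{-k^2r^2\theta}\big(\Delta u-4k^2\theta\,r\,\nabla r\cdot\nabla u\big).$$
Inserting this in (5),
$$t^{-1/2}\,\mathbb E_t\Big[\frac{\sin(k\delta u/\sqrt t)}k\Big]\to e^{-k^2r^2}\big(\Delta u-2k^2r\,\nabla r\cdot\nabla u\big),$$
and the left side has norm at most $C(1+|k|)$ in $L^1(E)$.

Finally, $f'(z)=\int\cos(kz)b(k)\,\mathrm dk$ for a Schwartz function $b$. Then $f(z)=\int k^{-1}\sin(kz)b(k)\,\mathrm dk$ and $a_f(s)=\int e^{-k^2s^2}b(k)\,\mathrm dk$. Both claims follow by dominated convergence in $k$. ∎

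**Proposition 5.** *Let $u,v\in D(\Delta)$ have admissible representatives. There is a null set $Z$ such that, at every contact point with $x,y\notin Z$, writing $d=d(x,y)$,*
$$\operatorname{div}\mathbf g(\nabla u)(x)+\operatorname{div}\mathbf g(\nabla v)(y)\le-g(h'(d))\,\omega(d).$$

*Proof.* Fix a countable family of functions $f$ as in Lemma 4, with $f'\ge0$, whose derivatives include approximate identities at $\pm z$ for every rational $z$. Choose a sequence $t\downarrow0$ and a null set $Z$ off which Lemma 2 applies and the limits of Lemma 4 hold pointwise, for $u$, $v$ and all these $f$.

Let $r=|\nabla u|(x)=|\nabla v|(y)$. Either $r=h'(d)$ or $d=0$, so
$$h'(d)\omega(d)=r\omega(d),\qquad g(h'(d))\omega(d)=g(r)\omega(d).$$
If $r=0$, both sides of the claim vanish. Assume $r>0$.

Fix $b>-r\omega(d)$. Let $(x',y')$ be distributed according to a $W_\infty$-optimal coupling of $p_t(x)$ and $p_t(y)$. By admissibility, contact and (3), for small $t$ we have almost surely
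$$\delta u+\delta v\le h(d(x',y'))-h(d)\le bt,$$
where $\delta v=v(y')-v(y)$. Since $f$ is odd and nondecreasing,
$$f(\delta u/\sqrt t)\le-f(\delta v/\sqrt t-b\sqrt t)\le-f(\delta v/\sqrt t)+b\sqrt t\,f'(\delta v/\sqrt t)+b^2t\|f''\|_\infty .$$
Take expectations and divide by $\sqrt t$. Let $t\to0$ and then $b\downarrow-r\omega(d)$. We obtain
$$a_f(r)\,S+ra_f'(r)\,T\le0,$$
where
$$S=\Delta u(x)+\Delta v(y)+r\omega(d),\qquad T=\frac{(\nabla|\nabla u|\cdot\nabla u)(x)+(\nabla|\nabla v|\cdot\nabla v)(y)}r .$$

Since $a_f(r)=(4\pi r^2)^{-1/2}\int f'(z)e^{-z^2/4r^2}\mathrm dz$, this reads
$$\int f'(z)\,e^{-z^2/4r^2}\Big(S-T+\frac{z^2}{2r^2}\,T\Big)\mathrm dz\le0 .$$
By the choice of the family, the bracket is nonpositive for every $z$. Taking $z=0$ and $z\to\infty$ gives two separate inequalities:
$$S-T\le0,\qquad T\le0 .$$
By Lemma 3 and the identity $g'=\alpha+r\alpha'$, the sum of the two divergences equals
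$$\alpha(r)(S-T)+g'(r)\,T-g(r)\omega(d).$$
This is at most $-g(r)\omega(d)$. ∎

## 5. Proof of Theorem A(a)

Let $\mathcal K_h\subset L^2\times L^2$ be the set of pairs that have admissible representatives. We allow the value $-\infty$ on a null set. This set is closed and convex. The next lemma needs no curvature assumption.

**Lemma 6.** *Let $h\ge0$ be continuous, nondecreasing and unbounded. Let $(u,v)\in\mathcal K_h$ and $p,q\in L^1\cap L^2$ satisfy*
$$\int(u'p+v'q)\,\mathrm dm\le\int(up+vq)\,\mathrm dm\qquad\text{for all }(u',v')\in\mathcal K_h. \tag{9}$$
*Then $pm$ and $qm$ are the marginals of a finite nonnegative measure concentrated on the contact points of $(u,v)$.*

*Proof.* Decreasing $u$ or $v$ preserves admissibility, so $p,q\ge0$.

Let $(f_1,f_2)$ be admissible with $|f_i|\le M$, and choose $R_0$ with $h(R_0)\ge M$. Keep $f_i$ on $B_R(o)$, replace it by $-M$ on $B_{R+R_0}(o)\setminus B_R(o)$, and by $0$ elsewhere. The new pair lies in $\mathcal K_h$. Letting $R\to\infty$ shows that (9) holds for all bounded admissible pairs.

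The constant pairs $(k,-k)$ give $\int p=\int q$. By Kantorovich duality [V, Theorem 5.10], an optimal plan $\pi$ between $pm$ and $qm$ satisfies $\int c\,\mathrm d\pi\le\int u\oplus v\,\mathrm d\pi$. So $\pi$ is concentrated on contact points. ∎

The proof of the next lemma adapts the regularity argument of Brezis and Stampacchia [BS].

**Lemma 7.** *Let $h$ be tame, $a,b\in\mathrm{Lip}_{bs}$ and $\varepsilon>0$. There is $(u,v)\in\mathcal K_h$ with $u,v\in D(\Delta)$ such that*
$$p=a-u+\varepsilon\Delta u,\qquad q=b-v+\varepsilon\Delta v$$
*are the marginal densities of a finite nonnegative measure concentrated on the contact points of $(u,v)$.*

*Proof.* Let $(u,v)$ minimize
$$\mathcal J(u,v)=\|u-a\|_2^2+\|v-b\|_2^2+\varepsilon\mathcal E(u)+\varepsilon\mathcal E(v)$$
over the nonempty closed convex subset $\mathcal K_h\cap(W^{1,2})^2$ of $(W^{1,2})^2$.

Put $C_0=|K|\sup_s sh'(s)<\infty$. By (H2), every $(u',v')\in\mathcal K_h$ satisfies $P_tu'\oplus P_tv'\le c+C_0t$. Let $\Theta_t(z)=z-\min(z^+,C_0t)$. Then
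$$(\Theta_tP_tu',\,\Theta_tP_tv')\in\mathcal K_h\cap(W^{1,2})^2. \tag{10}$$
Indeed, either one of the two values is lowered by $C_0t$, or both new values are nonpositive.

The map $\Theta_t$ is $1$-Lipschitz, $|\Theta_tz|\le|z|$, and $|z-\Theta_tz|\le C_0t$. Hence $\mathcal E(\Theta_tP_tu)\le\mathcal E(P_tu)$ and
$$\|\Theta_tP_tu-a\|_2^2-\|u-a\|_2^2\le2C_0t\|a\|_1+2\int a(u-P_tu)\,\mathrm dm\le Ct .$$
Minimality therefore gives
$$\mathcal E(u)-\mathcal E(P_tu)+\mathcal E(v)-\mathcal E(P_tv)\le Ct/\varepsilon.$$
By the spectral theorem, $u,v\in D(\Delta)$.

The first-order condition is now (9) for Sobolev competitors. These are dense in $\mathcal K_h$ by (10), so (9) holds in full. As before, this gives $p,q\ge0$. Testing with $u'=v'=\frac12h(0)1_{B_R(o)}$ and letting $R\to\infty$ gives $p,q\in L^1$. Lemma 6 applies. ∎

**Setup.** By Lemma 1, assume that $h$ is tame and $\phi,\psi\in\mathrm{Lip}_{bs}$.

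Put $\ell(s)=\int_0^sg$ and $\mathcal F(w)=\int\ell(|\nabla w|)\,\mathrm dm$. The functional $\mathcal F$ is continuous on $W^{1,2}$. It is also lower semicontinuous on $W^{1,2}$ for $L^2$ convergence. Indeed, (H2) and Jensen's inequality give $\mathcal F(w)=\sup_{t>0}\mathcal F(e^{Kt}P_tw)$, and $P_t:L^2\to W^{1,2}$ is continuous.

Choose probability densities $\rho_n,\sigma_n\in\mathrm{Lip}_{bs}$, supported in a fixed bounded set, that converge to $\rho,\sigma$ in $W^{1,1}$. They have couplings $\gamma_n$ converging to $\gamma$ in total variation. To obtain these, apply to the two coordinates of $\gamma$ Markov kernels that send $\rho,\sigma$ to $\rho_n,\sigma_n$ and leave $\rho\wedge\rho_n$ and $\sigma\wedge\sigma_n$ in place. Hence
$$e_n=\int(c-\phi\oplus\psi)\,\mathrm d\gamma_n\to0 .$$
Choose $\tau_n>0$ with $\tau_n\to0$ and $e_n/\tau_n\to0$, and put $\varepsilon_n=\tau_n^2$.

The function $\theta=g(h')\,\omega$ is continuous and has compact support in the relatively open subset $\{h'>0\}$ of $[0,\infty)$. Fix $\lambda,\eta>0$, and choose $\vartheta\in C_c^1(\{h'>0\})$ with $|\vartheta-\theta|\le\eta$. For large $n$, the function $h_n=h-\tau_n\vartheta$ is tame. This perturbation lets us treat the given plan $\gamma$ when optimal plans are not unique.

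Apply Lemma 7 with $h_n$, $\varepsilon_n$, $a_n=\phi+\lambda\rho_n$ and $b_n=\psi+\lambda\sigma_n$. We obtain $u_n,v_n,p_n,q_n$ and a measure $\pi_n$, with
$$u_n-\phi-\varepsilon_n\Delta u_n=\lambda\rho_n-p_n,\qquad v_n-\psi-\varepsilon_n\Delta v_n=\lambda\sigma_n-q_n. \tag{11}$$

**Step 1: mass bound.** Test (11) with $u_n$ and $v_n$, and add. This gives
$$\int h_n(d)\,\mathrm d\pi_n=\int(u_np_n+v_nq_n)\,\mathrm dm\le\tfrac14\big(\|\phi\|_2^2+\|\psi\|_2^2\big)+\lambda\int h_n(d)\,\mathrm d\gamma_n .$$
For large $n$ we have $h_n\ge h(0)/2$. So $\pi_n$ has mass at most $M$ for large $n$, with $M$ independent of $\eta$.

**Step 2: convergence.** Test (11) with $u_n-\phi$ and $v_n-\psi$, and add. The right side is
$$\int(u_n\oplus v_n-\phi\oplus\psi)\,\mathrm d(\lambda\gamma_n-\pi_n).$$
The integrand is at most $c-\phi\oplus\psi-\tau_n\vartheta(d)$ everywhere. It is at least $-\tau_n\vartheta(d)$ $\pi_n$-a.e. Also $\mathcal E(u_n,u_n-\phi)\ge\frac12(\mathcal E(u_n)-\mathcal E(\phi))$. Therefore
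$$\|u_n-\phi\|_2^2+\|v_n-\psi\|_2^2+\frac{\varepsilon_n}2\big(\mathcal E(u_n)+\mathcal E(v_n)\big)\le\tau_n\int\vartheta(d)\,\mathrm d(\pi_n-\lambda\gamma_n)+o(\tau_n).$$
By Step 1, $u_n\to\phi$ and $v_n\to\psi$ in $L^2$, and $\varepsilon_n(\mathcal E(u_n)+\mathcal E(v_n))\to0$. Since the left side is nonnegative, we also get
$$\liminf_n\int\vartheta(d)\,\mathrm d\pi_n\ge\lambda\int\vartheta(d)\,\mathrm d\gamma. \tag{12}$$

**Step 3: conclusion.** The marginals of $\pi_n$ are absolutely continuous, so we may integrate Proposition 5 against $\pi_n$:
$$\int\big(p_n\operatorname{div}\mathbf g(\nabla u_n)+q_n\operatorname{div}\mathbf g(\nabla v_n)\big)\,\mathrm dm\le-\int g(h_n'(d))\,\omega(d)\,\mathrm d\pi_n .$$
By Lemma 3 and convexity,
$$
\begin{aligned}
\int p_n\operatorname{div}\mathbf g(\nabla u_n)&\ge-\int\mathbf g(\nabla u_n)\cdot\nabla(a_n-u_n)-C\varepsilon_n\mathcal E(u_n)\\
&\ge\mathcal F(u_n)-\mathcal F(a_n)-o(1).
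\end{aligned}
$$
The same holds for $v_n$. Moreover $g(h_n')\,\omega\to\theta$ uniformly. Lower semicontinuity of $\mathcal F$ and (12) now give
$$
\begin{aligned}
\int\big[\ell(|\nabla\phi+\lambda\nabla\rho|)-\ell(|\nabla\phi|)&+\ell(|\nabla\psi+\lambda\nabla\sigma|)-\ell(|\nabla\psi|)\big]\,\mathrm dm\\
&\ge\lambda\int\theta(d)\,\mathrm d\gamma-\eta(M+\lambda).
\end{aligned}
$$
Let $\eta\to0$, divide by $\lambda$, and let $\lambda\to0$. Since $\ell$ is Lipschitz, dominated convergence gives (1). ∎

## 6. Proof of Theorem A(b)

Normalize $h(0)=0$. Choose probability densities $\rho_n,\sigma_n\in\mathrm{Lip}_{bs}$ converging to $\rho,\sigma$ in $W^{1,1}$ and in $L^1(d(o,\cdot)\,m)$. Let $(\phi_n,\psi_n,\gamma_n)$ be optimal triples for them. These satisfy (1) by part (a).

Along a subsequence, $\gamma_n$ converges weakly to a $c$-cyclically monotone coupling $\gamma'$ of $\mu,\nu$. The optimal cost is finite, so both $\gamma$ and $\gamma'$ are optimal [V, Theorems 5.20 and 5.10].

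The plan $\gamma'$ is concentrated on contact points of $(\phi,\psi)$. To see this, let $\phi^k,\psi^k$ be the truncations at $\pm k$. They are admissible, and at contact points $0\le\phi^k\oplus\psi^k\to c$. Thus
$$\int(c-\phi^k\oplus\psi^k)\,\mathrm d\gamma'=\int(c-\phi^k\oplus\psi^k)\,\mathrm d\gamma\to0,$$
and Fatou's lemma applies.

By Lemma 2, $d(x,y)=D(x):=(h')^{-1}(|\nabla\phi|(x))$ a.e. for both $\gamma$ and $\gamma'$. Since $g$ is bounded and $d$ is uniformly integrable under the $\gamma_n$, the right sides of (1) converge to the right side for $\gamma$.

The map $\mathbf g$ is bounded and Lipschitz, and $|\nabla\rho|\,m\ll\mu$. So it remains to show that $\nabla\phi_n\to\nabla\phi$ in $\mu$-measure along a subsequence. The argument for $\psi_n$ is the same.

Again by Lemma 2, $d(x,y)=D_n(x)$ $\gamma_n$-a.e., where $h'(D_n)=|\nabla\phi_n|$. Approximate $D$ in $\mu$-measure by continuous functions, and use $\rho_n\to\rho$ in $L^1$. This gives
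$$\int1\wedge|D_n-D|\;\rho_n\,\mathrm dm=\int1\wedge|d(x,y)-D(x)|\,\mathrm d\gamma_n\to0 .$$
Pass to a subsequence with $D_n\to D$ and $\rho_n\to\rho$ $\mu$-a.e. The sets
$$E_j=\{x\in B_j(o):\ \rho(x)>0,\text{ and }\rho_n(x)>0,\ D_n(x)\le j\text{ for all }n\ge j\}$$
exhaust $\mu$-almost all of $X$. Fix $j$, and let $B$ be the open ball $B_{2j+1}(o)$.

Replace $h$ by a tame function that agrees with it up to a constant on $[0,\operatorname{diam}B]$. After adding suitable constants to the potentials, apply Lemma 1 on $B$ to $(\phi_n,\psi_n)$ and to $(\phi,\psi)$. This does not change $\nabla\phi_n$ or $\nabla\phi$ on $E_j$.

By Arzelà–Ascoli, any subsequence of $(\hat\phi_n,\hat\psi_n)$ has a further subsequence converging pointwise and weakly in $W^{1,2}$ to an admissible pair $(\phi_*,\psi_*)$. Every point of $\operatorname{supp}\gamma'\cap(B\times B)$ is a limit of points of $\operatorname{supp}\gamma_n$, so it is a contact point of $(\phi_*,\psi_*)$. Apply Lemma 2 to $(\phi_*,\psi_*)$, to $(\hat\phi,\hat\psi)$, and to their average. We find
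$$|\nabla\phi_*|=|\nabla\phi|=\tfrac12|\nabla\phi_*+\nabla\phi|=h'(D)\quad\text{a.e. on }E_j .$$
Hence $\nabla\phi_*=\nabla\phi$ there. So $\nabla\phi_n\rightharpoonup\nabla\phi$ in $L^2(E_j)$. Since $|\nabla\phi_n|=h'(D_n)\to h'(D)$ boundedly on $E_j$, the convergence is strong. ∎

## 7. Proof of Theorem C

We use the Gaussian profile, as in [BL, BGL], and add a term that sees the dimension.

### The Bochner inequality

Let $w$ be a test function: bounded, Lipschitz, in $D(\Delta)$, with $\Delta w\in W^{1,2}$. Put $r=|\nabla w|$. Then $r^2\in W^{1,2}$, and Han [H, Theorem 3.3] proved that
$$\Gamma_2(w):=\tfrac12\Delta r^2-\nabla w\cdot\nabla\Delta w\ \ge\ Kr^2+G,\qquad G=|\mathrm{Hess}\,w|^2+\frac{(\Delta w-\operatorname{tr}\mathrm{Hess}\,w)^2}{N-n}. \tag{13}$$
Here $n\le N$ is the local dimension. Where $n=N$, one has $\Delta w=\operatorname{tr}\mathrm{Hess}\,w$ and the last term is $0$. The inequality holds weakly, against nonnegative functions in $W^{1,2}\cap L^\infty$.

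By Cauchy–Schwarz, $G\ge(\Delta w)^2/N$. Where $r>0$, put $e=\nabla w/r$. Then $\nabla r=\mathrm{Hess}\,w(e,\cdot)$, and Cauchy–Schwarz on $e^\perp$ gives
$$G-|\nabla r|^2\ge\frac{(\Delta w-e\cdot\nabla r)^2}{N-1}.$$
Thus, for $A,B>0$,
$$A\,(G-|\nabla r|^2)+B\,|\nabla r|^2\ge\frac{(\Delta w)^2}{(N-1)/A+1/B}. \tag{14}$$
If $A=B$, this also holds on $\{r=0\}$.

### A differential inequality

Let $\Phi$ be the standard normal distribution function. Let $f$ be $1$-Lipschitz and constant outside a bounded set, and let $0<\varepsilon\le1$. For $t>0$ and $b\in\mathbb R$ define
$$U(t,b,\cdot)=\sqrt{2(1+\varepsilon)t}\;\Phi^{-1}\Big(P_t\Big[\Phi\Big(\frac{f+b}{\sqrt{2\varepsilon t}}\Big)\Big]\Big).$$

**Lemma 8.** *Given $\eta,\lambda_0>0$, there is $t_0=t_0(K,N,\eta,\lambda_0)>0$ with the following property. For $t<t_0$, $|\lambda|\le\lambda_0$ and $\beta=K-\eta-(N-1)\lambda^2$,*
$$|\nabla U|+2\lambda t\,\partial_tU\le(1-\beta t)\,\partial_bU\quad\text{a.e.}$$

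*Proof.* Choose a smooth even function $\Psi$ such that $\Psi''$ is positive, constant near $0$ and constant near $\infty$, and
$$\Psi(1)=\Psi'(1)=1,\qquad \Psi''(1)\ge2\lambda_0^2/\eta .$$
Then $\Psi(r)\ge r$ for $r\ge0$, and $\Psi\le1$ on $[0,1]$. The function $\Psi-r\Psi'$ is strictly decreasing on $[0,\infty)$ and vanishes at $1$. Hence
$$\Lambda(r)=(1-r^2)\big(\Psi(r)-r\Psi'(r)\big)$$
is positive for $r\ne1$ and grows like $r^4$. The function $\mathsf n(r)=(N-1)r/\Psi'(r)+1/\Psi''(r)$ extends continuously to $r=0$ and is bounded.

Fix $t$ and $b$. For $0\le\tau\le t$ put $T=\tau+\varepsilon t$, and define $F_\tau,w_\tau,I_\tau$ by
$$F_\tau=P_\tau\Big[\Phi\Big(\frac{f+b}{\sqrt{2\varepsilon t}}\Big)\Big]=\Phi\Big(\frac{w_\tau}{\sqrt{2T}}\Big),\qquad I_\tau=\frac1{\sqrt{2T}}\,\Phi'\Big(\frac{w_\tau}{\sqrt{2T}}\Big).$$
So $w_0=f+b$ and $w_t=U$. Put $r=|\nabla w|$ and $\square=\Delta-\partial_\tau$, and define $J$ by $J(\Phi(z))=z\Phi'(z)$. From $\square F=0$ and the chain rule,
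$$\square w=-\frac{w(1-r^2)}{2T},\qquad \square I=I\,\frac{1-r^2}{2T},\qquad\nabla I=-\frac{Iw}{2T}\nabla w,$$
$$\Delta F=I\Big(\Delta w-\frac{wr^2}{2T}\Big),\qquad \square J(F)=-\frac{Iwr^2}T .$$
Combining these with $\frac12\square r^2=\Gamma_2(w)+\nabla w\cdot\nabla\square w$ gives two identities:
$$\square\big(2\tau\Delta F+J(F)\big)=-2I\Delta w,$$
$$\square\big(I\Psi(r)\big)=I\Big[\frac{\Psi'(r)}r\big(\Gamma_2(w)-|\nabla r|^2\big)+\Psi''(r)|\nabla r|^2+\frac{\Lambda(r)}{2T}\Big].$$

Set $k=1-\beta(t-\tau)$, which is positive for small $t$, and
$$\mathcal B_\tau=kI\Psi(r)+\lambda\big(2\tau\Delta F+J(F)\big).$$
Use (13), then (14) with $A=\Psi'/r$ and $B=\Psi''$, and then $k(\Delta w)^2/\mathsf n-2\lambda\Delta w\ge-\lambda^2\mathsf n/k$. We get
$$\square\mathcal B\ge I\Big[kKr\Psi'(r)-\beta\Psi(r)-\frac{\lambda^2\mathsf n(r)}k+\frac{k\Lambda(r)}{2T}\Big].$$
At $r=k=1$ the first three terms sum to $\eta-\lambda^2/\Psi''(1)\ge\eta/2$. So their sum is positive when $r$ and $k$ are close to $1$, uniformly in $\lambda$. For the remaining $r$ their sum is at least $-C(1+r^2)$, while $\Lambda(r)\ge c(1+r^2)$ and $T\le2t$. Therefore $\square\mathcal B\ge0$ if $t<t_0$.

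These computations are valid in the nonsmooth setting, for the following reasons.

* $F$ takes values in a compact subinterval of $(0,1)$. For $\tau>0$, both $F_\tau$ and $w_\tau$ are test functions up to additive constants.
* $I\Psi(r)$ and $I\Psi'(r)/r$ are smooth functions of $(\tau,F,|\nabla F|^2)$.
* Up to a constant, $F$ and $|\nabla F|^2$ lie in $W^{1,2}\cap L^\infty$. They are uniformly bounded, and $C^1$ in $\tau>0$ with values in $L^2$ and $L^1$ respectively.

So the chain and Leibniz rules apply in weak form. For $0\le\zeta\in\mathrm{Lip}_{bs}$, we test (13) against $kI\,\frac{\Psi'(r)}{r}\,P_{t-\tau}\zeta$. The computation above then shows that $\tau\mapsto\int\mathcal B_\tau\,P_{t-\tau}\zeta\,\mathrm dm$ is nonincreasing. This function is continuous at $\tau=0$, because $F_\tau-F_0\to0$ in $W^{1,2}$ and $\tau\Delta F_\tau\to0$ in $L^2$. Hence $\mathcal B_t\le P_t\mathcal B_0$ a.e.

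Since $\Psi(r)\ge r$ and $|\nabla w_0|\le1$, this yields
$$I_t|\nabla U|+\lambda\big(2t\Delta F_t+J(F_t)-P_tJ(F_0)\big)\le(1-\beta t)\,P_tI_0 .$$
Differentiating the definition of $U$ gives
$$I_t\,\partial_bU=P_tI_0,\qquad 2t\,I_t\,\partial_tU=2t\Delta F_t+J(F_t)-P_tJ(F_0).$$
The lemma follows. ∎

### Integration along geodesics

The case $x=y$ of (3) is trivial, so let $L=d(x,y)>0$. Take a positive $a\in C^1([0,L])$ with $a(0)=a(L)=1$. Fix $\eta>0$ and $\lambda_0>\max|a'/a|$, and let $t\max a^2<t_0$. For $b_0>0$ define
$$b(s)=b_0+s-t\int_0^s\big((K-\eta)a^2-(N-1)a'^2\big),\qquad U_s=U\big(ta(s)^2,\,b(s),\,\cdot\,\big).$$
Lemma 8 with $\lambda=-a'(s)/a(s)$ says that $\partial_sU_s\ge|\nabla U_s|$ a.e.

We claim that $U_0(x)\le U_L(y)$. Take $y'$ with $d(x,y')<L$. By Rajala [R], the normalized restrictions of $m$ to small balls around $x$ and $y'$ are joined by a probability measure $\boldsymbol\pi$ on geodesics $\xi:[0,L]\to X$ whose time marginals have uniformly bounded densities. For small balls the speeds are at most $1$. On bounded sets, $s\mapsto U_s$ is $C^1$ in $L^1$ and $s\mapsto|\nabla U_s|$ is continuous in $L^1$. The weak upper gradient inequality therefore gives, for a.e. $s$,
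$$\frac{\mathrm d}{\mathrm ds}\int U_s(\xi_s)\,\mathrm d\boldsymbol\pi\ge\int\big(\partial_sU_s-|\nabla U_s|\big)(\xi_s)\,\mathrm d\boldsymbol\pi\ge0 .$$
Shrink the balls and let $y'\to y$. The claim follows from the continuity of $U_0$ and $U_L$.

Put $D=b(L)-b_0$, which is positive for small $t$. The claim reads
$$P_t\Big[\Phi\Big(\frac{f+b_0}{\sqrt{2\varepsilon t}}\Big)\Big](x)\le P_t\Big[\Phi\Big(\frac{f+b_0+D}{\sqrt{2\varepsilon t}}\Big)\Big](y).$$
For a compact set $A$, take $f=-\min(d_A,R)$ with $R>b_0+D$. Since $t_0$ does not depend on $f$, $\varepsilon$ or $b_0$, we may let $\varepsilon\to0$ and then $b_0\to0$. We obtain
$$p_t(x)(A)\le p_t(y)\big(\{d_A\le D\}\big).$$
By Strassen's theorem [St],
$$W_\infty(p_t(x),p_t(y))\le D=L-t\int_0^L\big((K-\eta)a^2-(N-1)a'^2\big)\,\mathrm ds .$$

Now choose $a$ solving $(N-1)a''+Ka=0$. Then
$$\int_0^L\big(Ka^2-(N-1)a'^2\big)\,\mathrm ds=(N-1)\big(a'(0)-a'(L)\big)=\omega_{K,N}(L).$$
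Letting $t\to0$ and then $\eta\to0$ proves (3). If $K>0$ and $L$ is the maximal diameter, apply this with $K'<K$ and let $K'\uparrow K$. ∎

## 8. The converse and sharpness

### Proof of Theorem B

The direct implication is contained in Theorem A. For the converse we combine the invariance criterion of Ouhabaz [O] with Kuwada's duality [K]. Assume (2). Let $\mathcal K=\mathcal K_h$ for $h(s)=s^2/2$, and let $\Pi$ be the projection of $L^2\times L^2$ onto $\mathcal K$.

**Step 1: projections of Lipschitz pairs.** Let $z=(a,b)\in\mathrm{Lip}_{bs}^2$ and $(\phi,\psi)=\Pi z$. By minimality we may choose admissible representatives with $\phi\le a$ and $\psi\le b$. Put $\psi^c=\inf_y(c(\cdot,y)-\psi(y))$. Minimality also gives $\phi=\min(a,\psi^c)$ a.e.

Since $\psi\le b$, the function $\psi^c$ is Lipschitz on bounded sets and nonnegative outside a bounded set. So $\phi$ has a representative in $\mathrm{Lip}_{bs}$, and likewise $\psi$. These representatives are admissible because $m$ has full support.

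By Lemma 6, $(p,q)=z-\Pi z$ are the marginal densities of a measure $\pi$ on the contact points. Hence (2) gives
$$\mathcal E(\phi,p)+\mathcal E(\psi,q)\ge K\int d^2\,\mathrm d\pi=2K\int(\phi p+\psi q)\,\mathrm dm .$$

**Step 2: invariance.** Consider the form $\mathfrak a=\mathcal E-2K\langle\cdot,\cdot\rangle_{L^2}$ on pairs. Step 1 says that $\mathfrak a(z,z-\Pi z)\ge\mathfrak a(z-\Pi z,z-\Pi z)$. If $z_n\in\mathrm{Lip}_{bs}^2$ converges to $z$ in $(W^{1,2})^2$, this bounds $z_n-\Pi z_n$ in $(W^{1,2})^2$. Passing to the weak limit,
$$\mathfrak a(z,z-\Pi z)\ge-2K\|z-\Pi z\|_2^2\qquad\text{for all }z\in(W^{1,2})^2 .$$
For $z_t=e^{2Kt}P_tz_0$ it follows that
$$\frac{\mathrm d}{\mathrm dt}\,\tfrac12\|z_t-\Pi z_t\|_2^2=-\mathfrak a(z_t,z_t-\Pi z_t)\le2K\|z_t-\Pi z_t\|_2^2 .$$
By Gronwall's lemma, $e^{2Kt}P_t$ preserves $\mathcal K$.

**Step 3: the gradient estimate.** Let $f\in\mathrm{Lip}_{bs}$, $L=\mathrm{Lip}(f)$, and $Q_sf=\inf_y\big(f(y)+d(\cdot,y)^2/2s\big)$. Then $(sQ_sf,-sf)\in\mathcal K$. So, for $x,y$ outside a null set and all rational $s>0$,
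$$P_tf(x)-P_tf(y)\le P_t(f-Q_sf)(x)+e^{-2Kt}\frac{d(x,y)^2}{2s}.$$
Since $f-Q_sf\le sL^2/2$, the function $P_tf$ has a Lipschitz representative.

Let $G_\delta(x)=\sup_{0<d(x,y)<\delta}|f(x)-f(y)|/d(x,y)$. If $2Ls<\delta$, then $f-Q_sf\le sG_\delta^2/2$. Insert this bound above. By continuity, the resulting inequality holds for a.e. $x$, all $y$, and all small $s$. Take $s$ proportional to $d(x,y)$, let $y\to x$, and optimize the ratio. This bounds the descending slope of $P_tf$ by $e^{-Kt}(P_tG_\delta^2)^{1/2}$ a.e.

Letting $\delta\to0$ gives $|\nabla P_tf|^2\le e^{-2Kt}P_t\big((\mathrm{lip}\,f)^2\big)$. By density in energy of Lipschitz functions [AGS1],
$$|\nabla P_tf|^2\le e^{-2Kt}P_t|\nabla f|^2\qquad\text{for all }f\in W^{1,2}. \tag{15}$$
Together with the two structural assumptions, (15) implies RCD(K,∞) by [AGS3]. ∎

### Proof of the Corollary

If $\mathrm{Ric}\ge K$, Theorem A applies. Conversely, the derivation of (15) used neither structural assumption, and on a complete manifold (15) implies $\mathrm{Ric}\ge K$ [RS].

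For a counterexample to the bounded geometry conjecture, take $\mathbb R^2$ with the metric $\mathrm dr^2+F(r)^2\mathrm d\theta^2$. Choose $F$ smooth, increasing and concave, with $F(r)=r$ near $0$ and $-F''/F$ unbounded. For instance, let $-F''$ be a sum of tall, thin bumps of total mass less than $1$. This surface is complete and its curvature is nonnegative and unbounded. It satisfies (1) with $K=0$. ∎

### Sharpness

Let $V'(s)=\frac12\omega_{K,N}(2s)$, extended as an odd function, and let $m=e^{-V}\mathrm ds$ on the closure of the maximal interval of definition. Then $V''=K+V'^2/(N-1)$, so this space is RCD(K,N).

Fix $L>0$ with $\omega_{K,N}(L)$ finite. Take $h$ convex with $h'(L)>0$, and $g$ with $g(h'(L))>0$. Let $\mu$ be smooth and supported near $-L/2$, and let $\nu$ be its translate by $L$. The translation, together with
$$\phi(x)=-h'(L)\,x,\qquad\psi(y)=h(L)+h'(L)(y-L),$$
forms an optimal triple with $d=L$ $\gamma$-a.e. After an integration by parts, the left side of (1) equals
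$$g(h'(L))\Big(\int V'\,\mathrm d\nu-\int V'\,\mathrm d\mu\Big).$$
This tends to $g(h'(L))\,\omega_{K,N}(L)$ as $\mu$ concentrates at $-L/2$. So $\omega_{K,N}(L)$ cannot be increased, which completes the proof of Theorem A. ∎
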